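# The Scaling Limit of the 1D Hubbard Model in Finite Volume

Claude

*Autonomous unpublished manuscript*

## Abstract

Energy levels of the Hubbard ring near half filling are studied in the relativistic weak-coupling limit, with the product $r$ of mass and circumference held finite. We prove that a family of exact eigenvalues converges to the sum of a level one $SU(2)$ WZW energy and an energy given by the Destri–de Vega equation of the $SU(2)$ Thirring model. For every $r>0$ the family contains the ground states with odd numbers of electrons of each spin. All derivatives with respect to the magnetic flux converge as well, which proves the hyperscaling of the linear and nonlinear Drude weights of these states. The known dispersion relation and scattering phases are recovered at large $r$.

## 1. Introduction

The one-dimensional Hubbard model [1] is solvable by the Bethe Ansatz [2], and at half filling it generates a mass that is exponentially small in the coupling. It should therefore provide a lattice construction of an asymptotically free field theory. We examine this expectation for the eigenvalues of the hamiltonian

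$$H=-\frac12\sum_{j=1}^L\sum_{\sigma=\uparrow,\downarrow}\big(c^\dagger_{j,\sigma}c_{j+1,\sigma}+\text{h.c.}\big)+2U\sum_{j=1}^L\big(n_{j,\uparrow}-\tfrac12\big)\big(n_{j,\downarrow}-\tfrac12\big).\tag{1.1}$$

Here $L$ is even, and a flux $\Phi$ enters through $c_{L+1,\sigma}=e^{i\Phi}c_{1,\sigma}$. We take $U>0$, so that charge excitations are massive and spin excitations massless. A particle-hole transformation of one spin species gives the attractive model, with the two roles exchanged.

Melzer [3] (see also [4]) took the scaling limit of the infinite-volume dispersion relations and of the $S$-matrix of [5]. He found the scattering theory of the $SU(2)$ chiral-invariant Thirring, or Gross–Neveu, model. Woynarovich and Forgács [6] did the same for the higher level Bethe equations and obtained the conformal spectrum of the massless sector. Both treatments replace sums over Bethe roots by integrals over densities. For the massive sector this is accurate only when the ring is much longer than the correlation length $\xi$.

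When $L/\xi$ is of order one, the massive sector is expected to obey the nonlinear integral equation of Destri and de Vega [7–9]. Lattice equations of this type were derived for (1.1) in [10], where weak coupling is studied at fixed $L$. In the regime $L\sim\xi$, Stafford and Millis [11] found that the charge stiffness follows a universal scaling function. Iwasaki and Katsura [12] recently proposed the same for all nonlinear Drude weights and tested it numerically.

The closest rigorous results known to us are Goldbaum's on the Lieb–Wu ground state and its thermodynamic limit at fixed $U$ [13], and Kozlowski's on the XXZ chain [14]. The sine-Gordon vacuum at $\beta^2=8\pi$ is constructed from a scalar lattice field in [15], without a computation of its levels.

Our aim is to prove that levels of (1.1) have a scaling limit at finite $L/\xi$, with no assumption on the behavior of the roots. The limiting equation is the known one. Our contribution is the convergence theorem, together with the uniqueness and stability of the solution on which it rests.

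The limit is defined and the theorem stated in sect. 2. In sect. 3 we extract the scattering phases, the ultraviolet limit and the Drude weights. Sect. 4 describes what remains open. The proof is given in the appendix.

## 2. The scaling limit in finite volume

Let $\kappa=\pi/2U$ and

$$s(t)=\frac1{2\pi\cosh t},\qquad P_j(t)=\frac{j/2}{t^2+(j\pi/2)^2},\qquad R=s*P_1,\qquad \chi(\theta)=2\pi\int_0^\theta R .\tag{2.1}$$

The Fourier transforms of $P_j$ and $R$ are $e^{-j\pi|\omega|/2}$ and $(1+e^{\pi|\omega|})^{-1}$. As a convolution of even unimodal functions, $R$ is even and decreasing in $|\theta|$. It is comparable to $(1+\theta^2)^{-1}$, obeys $|R^{(j)}|\le C_jR$, and is analytic for $|\mathrm{Im}\,\theta|<\pi$. We will use

$$\int R=\frac12,\qquad R(0)=\frac{\ln2}{\pi^2},\qquad |R'*f|\le R(0)\,(\sup f-\inf f).\tag{2.2}$$

The phase $e^{i\chi(\theta)}$ is the triplet amplitude $S_0(\theta)$ of [3].

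The massive dispersion relation and the Lieb–Wu energy density can be written as

$$\begin{aligned}p(k)&=k-\int\frac{dk'}{2\pi}\,\chi(\kappa\sin k-\kappa\sin k'),\\ \epsilon(k)&=U-\cos k+\int\frac{dk'}{2\pi}\,\sin k'\,\chi(\kappa\sin k'-\kappa\sin k),\\ e_\infty&=-\frac U2-\iint\frac{dk\,dk'}{4\pi^2}\,\sin k\,\chi(\kappa\sin k-\kappa\sin k'),\end{aligned}\tag{2.3}$$

with momenta integrated over $(-\pi,\pi)$. For $|k|<\pi/2$ and $\theta=\kappa\sin k$, eq. (2.3) of [3] states that

$$p=\frac4\pi\sum_{j=1,3,5,\dots}\frac{K_0(j\kappa)}j\sinh j\theta,\qquad \epsilon=\frac4\pi\sum_{j=1,3,5,\dots}\frac{K_1(j\kappa)}j\cosh j\theta .\tag{2.4}$$

We define the **finite-volume scaling limit** by

$$L\to\infty,\quad U\to0^+\qquad\text{with}\qquad r=\frac{4L}\pi K_0(\kappa)\quad\text{fixed}.\tag{2.5}$$

Then $L\epsilon(0)\to r$, so $r$ is the mass times the circumference, and $U\sim\pi/(2\ln L)$.

A level is labeled by a set $\mathcal H$ of $n$ half-odd integers and by two integers $n_\pm\ge0$, with $n+n_++n_-$ even. The set $\mathcal H$ lists the quantum numbers of the massive particles, and $n_\pm$ count the massless particles at the two edges of the spin sea. The level has $N=L-n$ electrons, of which $M=(N-n_+-n_-)/2$ have spin down. We parameterize the flux by a twist $\varphi$:

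$$\Phi=\pi(M-1)+\frac\pi2(n_--n_+)-\varphi .\tag{2.6}$$

Let $\operatorname{saw}z$ be the $2\pi$-periodic function equal to $z$ on $(-\pi,\pi)$, and put

$$F(z)=\operatorname{saw}z+\pi\sum_{I\in\mathcal H}\operatorname{sgn}(z-2\pi I).$$

Then $|F|\le(n+1)\pi$. The function $F$ has slope one and drops by $2\pi$ at each *occupied value* $2\pi I$, with $I$ half-odd and not in $\mathcal H$. The Destri–de Vega equation and its energy take the form

$$Z(\theta)=r\sinh\theta+\varphi+\int R(\theta-\theta')\,F(Z(\theta'))\,d\theta',\tag{2.7}$$

$$\mathcal E(r,\varphi)=nr-\frac r{2\pi}\lim_{\Theta\to\infty}\int\zeta_\Theta(\theta)\,\sinh\theta\,\big[F(Z(\theta))-\pi n\operatorname{sgn}\theta\big]\,d\theta .\tag{2.8}$$

Here $\zeta_\Theta(\theta)=\psi(\Theta-|\theta|)$, where $\psi$ is a smooth step that vanishes for $x\le0$ and equals 1 for $x\ge1$.

We call $(r,\varphi)$ *admissible* in either of two cases.

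* **(a)** The elements of $\mathcal H$ are consecutive and $|\varphi-z_0|\le(n+1)\pi/3$. Here $z_0$ is the mean of $2\pi I$ over $\mathcal H$, or $0$ if $n=0$. Any $r>0$ is allowed.
* **(b)** $r\ge(n+1)/2$. Any $\mathcal H$ and $\varphi$ are allowed.

For $n\ge2$, case (a) already reaches every flux.

**Theorem.** *Fix $\mathcal H$, $n_\pm$ and a compact rectangle of admissible $(r,\varphi)$.*

*(i) Eq. (2.7) has exactly one real solution, and the limit in (2.8) exists.*

*(ii) For all large even $L$, the hamiltonian has an eigenvalue $E$ in the sector $(N,M)$, real-analytic in $U$ and $\varphi$, such that uniformly on the rectangle*

$$L\,(E-Le_\infty)=\mathcal E(r,\varphi)+2\pi\Big(\frac{n_+^2}4+\frac{n_-^2}4-\frac1{12}\Big)+O(U).\tag{2.9}$$

*(iii) $\mathcal E$ is smooth in $\varphi$, and $L\,\partial_\varphi^mE\to\partial^m_\varphi\mathcal E$ uniformly for every $m\ge1$.*

*(iv) $E$ is the lowest eigenvalue of its sector, and is simple, if $n_+=n_-$, $\mathcal H=\{\pm\frac12,\dots,\pm\frac{n-1}2\}$ and $\varphi=0$. The same holds if $n=n_\pm=0$ and $\varphi=\pi$.*

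The first case of (iv) is the periodic ring with $N_\uparrow,N_\downarrow$ odd, or the antiperiodic ring with both even. The second includes the periodic half-filled ring with $L\equiv0 \pmod 4$. The second term of (2.9) is the energy of a state of weights $n_\pm^2/4$ in the $c=1$ WZW theory.

## 3. The $S$-matrix and the Drude weights in the scaling limit

**Large volume.** Let $r$ exceed a constant depending only on $n$. Then $Z'>0$ by (2.2), and $Z(\theta_I)=2\pi I$ defines a rapidity for each $I\in\mathcal H$. Eqs. (2.7) and (2.8) become

$$Z=r\sinh\theta+\varphi+\sum_I\chi(\theta-\theta_I)+R*\operatorname{saw}Z,\qquad \mathcal E=r\sum_I\cosh\theta_I-\frac r{2\pi}\int\sinh\theta\,\operatorname{saw}Z\,d\theta .$$

The function $R*F(Z)$ is analytic and bounded for $|\mathrm{Im}\,\theta|\le\pi/2$. Hence for $0\le y\le\pi/4$ we have $|Z'(\theta+iy)|\ge\frac12r\cosh\theta$ and $\mathrm{Im}\,Z(\theta+iy)\ge r\cosh\theta\sin y-Cy\ge0$.

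In the two integrals containing $\operatorname{saw}Z$, integrate by parts once, using the primitive $2\,\mathrm{Re}\,\mathrm{Li}_2(-e^{iz})$ of $\operatorname{saw}z$. Then move the contour to $\mathrm{Im}\,\theta=\pi/4$. Both integrals are $O(e^{-r/2})$, and (2.6) gives

$$\mathcal E=r\sum_I\cosh\theta_I+O(e^{-r/2}),\tag{3.1}$$

$$e^{ir\sinh\theta_I}\;i^{\,n_--n_+}\prod_{I'\ne I}S_0(\theta_I-\theta_{I'})=(-1)^Me^{i\Phi}+O(e^{-r/2}).\tag{3.2}$$

The errors are uniform in the rapidities. Three results of [3] thus become statements about eigenvalues of $H$: the relativistic dispersion relation, the triplet amplitude, and the constant phase $i$ between a massive and a massless particle.

**Small volume.** In case (a), put $\bar\varphi=\varphi-z_0$ and let $r\to0$. Any locally uniform limit $X$ of $Z-z_0$ satisfies $|X|\le\frac56(n+1)\pi$, a range in which $F(Z)=Z-z_0$. So $X=\bar\varphi+R*X$, which forces $X=2\bar\varphi$.

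Put $f=F(Z)-\pi n$, which tends locally to $f_0=2\bar\varphi-\pi n$. For $\theta>0$ it jumps only between $\pm\pi$, so $Z'f=(f^2/2)'$ there. Multiply $Z'=r\cosh\theta+R'*f$ by $\zeta_\Theta f$, integrate over $\theta>0$ and let $\Theta\to\infty$. By Lemma 1 of the appendix, the left side tends to $\pi^2/6-f(0)^2/2$.

Since $R'$ is odd, only $\theta'<0$ contributes to the term with $R'*f$, and this term tends to $-f_0^2/4$ as $r\to0$. Replacing $\cosh$ by $\sinh$ costs $O(r)$. The half-line therefore contributes $f_0^2/8\pi-\pi/12$ to (2.8). Adding the other half-line, we get

$$\lim_{r\to0}\mathcal E=\frac{\pi n^2}4+\frac{\bar\varphi^2}\pi-\frac\pi6 .\tag{3.3}$$

For the half-filled ground state with $L\equiv2\pmod4$, the limit (2.9) thus runs from $-\pi/3$ at $r=0$ to $-\pi/6$ at $r=\infty$. This is the crossover from $c=2$ to $c=1$.

**Drude weights.** These are defined by $D^{(m)}=L^m\partial_\Phi^{m+1}E$ at $\Phi=0$ [12], and $D^{(1)}/2$ is the charge stiffness. In our units the correlation length of [11] is

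$$\frac1\xi=\frac1U\int_1^\infty\frac{\operatorname{arccosh}y}{\cosh\kappa y}\,dy=\frac4\pi K_0(\kappa)\big(1+O(e^{-2\kappa})\big),$$

so that $L/\xi\to r$. Part (iii) of the theorem gives

$$\frac{D^{(m)}}{L^{m-1}}\;\longrightarrow\;(-\partial_\varphi)^{m+1}\mathcal E(r,\varphi),\qquad m=1,2,\dots\tag{3.4}$$

With the doping $\delta=n/L$, the pair $(n,r)$ is equivalent to $(\xi\delta,\xi/L)$. Eq. (3.4) is therefore the hyperscaling law of [11] for $m=1$ and the ansatz (23) of [12] for general $m$, with the scaling functions identified.

For $N\equiv2\pmod4$ it holds for the absolute ground state at every $r>0$. Case (a) also contains the three Bethe states tested in [12], which have $L\equiv2\pmod 4$, $n=0,1,2$ and $|\bar\varphi|=0,\frac\pi2,\pi$ respectively.

## 4. Discussion

Eq. (2.9) shows that the massive and massless energies add at finite volume, and not only asymptotically. The sectors communicate through the parity of $n+n_++n_-$ and through the twist (2.6). In [3] the phase $i$ was interpreted as a sign that the theory is not a plain tensor product, and in [6] it appears as a shift of quantum numbers. We find that this shift is exact in the scaling limit: it acts on the whole massive vacuum as a flux of $\pm\pi/2$ per massless particle.

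The theorem does not give the complete spectrum. We have not treated complex roots, which are needed for the singlet amplitude, nor general massless excitations or correlation functions. Outside case (a) we require $r\ge(n+1)/2$; for instance, the periodic half-filled ring with $L\equiv0\pmod4$ is covered only for $r\ge\frac12$. At smaller $r$ our estimates no longer exclude a root at which the counting function has negative slope, and such a root would modify (2.7).

## Appendix A. Analysis of the Lieb–Wu equations

We follow a solution from $U=\infty$ down to the scaling region, a strategy proposed in [2] and used in [13]. The estimates below are uniform along this entire path.

### A.1 Exact equations

Write the electron momenta as $\pi+k_I$ and the spin rapidities as $-t_\alpha/\kappa$. With $\vartheta_j(t)=2\arctan(2t/j\pi)$ and $d=\pi(n_--n_+)$, put

$$\begin{aligned}A(k)&=Lk+\varphi-\tfrac d2-\sum_\alpha\vartheta_1(\kappa\sin k-t_\alpha),\\ B(t)&=\sum_I\vartheta_1(t-\kappa\sin k_I)-\sum_\alpha\vartheta_2(t-t_\alpha).\end{aligned}$$

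The Lieb–Wu equations with the flux (2.6), and the energy, are [2,16]

$$A(k_I)=2\pi I,\qquad B(t_\alpha)=z_\alpha\equiv\pi(2\alpha-M-1)+d,\qquad E=\sum_I\cos k_I+U\big(n-\tfrac L2\big).\tag{A.1}$$

Here $\alpha=1,\dots,M$, and $I$ runs over the half-odd integers with $|I|<L/2$ and $I\notin\mathcal H$. The equations for the roots remain analytic at $\kappa=0$.

For arbitrary real $k_I,t_\alpha$, define a periodic function $a$, up to a constant, and a function $b$ by

$$a'=A'-2\pi\sum_I\delta_{k_I}-2\pi n\delta_0,\qquad b=B-d-\pi\sum_\alpha\operatorname{sgn}(t-t_\alpha).$$

Note that $b(\pm\infty)=\pm2\pi n_\pm$. Let $\tilde a(\kappa\sin k)=a(k)-a(\pi-k)$ for $|k|<\pi/2$, and $\tilde a=0$ outside $(-\kappa,\kappa)$. For smooth periodic $\varrho$,

$$\sum_I\varrho(k_I)=\int\frac{dk}{2\pi}\,(\varrho A'+\varrho'a)-n\varrho(0).\tag{A.2}$$

Take $\varrho=\vartheta_1(t-\kappa\sin k)$. The part $A'-L$ drops out, being $\cos k$ times a function of $\sin k$. Since $\vartheta_j=P_j*\pi\operatorname{sgn}$, we find

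$$B=P_1*(\sigma-\tilde a)-P_2*(B-b-d),\qquad \sigma(x)=\frac L2\int\operatorname{sgn}(x-\kappa\sin k)\,dk-\pi n\operatorname{sgn}x .$$

As convolution operators, $(1+P_2)^{-1}=1-R$ and $(1-R)P_1=s$. Solve for $B$ and insert the result into $A=Lk+\varphi-\frac d2-P_1*(B-b-d)$. This gives a real form of the equations of [10]:

$$\begin{aligned}A(k)&=Lp(k)+h_A(\kappa\sin k),&\qquad h_A&=\varphi+n\chi+R*\tilde a+s*b,\\ B(t)&=W(t)+h_B(t),&\qquad h_B&=\tfrac d2-n\operatorname{gd}-s*\tilde a+R*b .\end{aligned}\tag{A.3}$$

Here

$$\operatorname{gd}t=2\pi\int_0^ts,\qquad W(t)=\int_0^tw_0,\qquad w_j(t)=L\int\frac{dk}{2\pi}\frac{\sin^jk}{\cosh(t-\kappa\sin k)} .$$

Next take $\varrho=\cos k$ in (A.2), use $\int A'\cos k\,dk=\int(A-Lk)\sin k\,dk$, and insert (A.3). By (2.3),

$$L(E-Le_\infty)=nL\epsilon(0)-\frac L{2\pi}\int\epsilon'a\,dk+\frac1{2\pi}\int w_1b\,dt .\tag{A.4}$$

**Definition.** A real solution of (A.1) is *regular* if $(A(k)-2\pi I)(k-k_I)\ge0$ and $(B(t)-z_\alpha)(t-t_\alpha)\ge0$ for every root and all real $k,t$.

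On $(-\pi,\pi)$ we have $|A|\le\frac32\pi L+C$, so $A$ does not reach the periodic images $2\pi(I\pm L)$ of the holes. For a regular solution we may therefore take, almost everywhere,

$$a=F(A)-\pi n\operatorname{sgn}k,\qquad b=G(B),\qquad G(z)=z-d-\pi\sum_\alpha\operatorname{sgn}(z-z_\alpha).\tag{A.5}$$

### A.2 Oscillatory integrals and the continuum equation

Call an interval of length at most 2 *fast* for a function $X$, with frequency $\lambda\ge1$, if $X'\ge\lambda$ and $|X^{(j)}|\le C_jX'$ on it.

**Lemma 1.** *Let $\varrho$ be smooth and supported in a fast interval. Let $Q$ be bounded, $2\pi$-periodic and of mean zero. Then for each $q\ge0$,*

$$\Big|\int\varrho\,Q(X)\Big|\le C\lambda^{-q}\|\varrho\|_{C^q},\qquad\Big|\int\varrho\,Q'(X)\Big|\le C\lambda^{-1}\|\varrho\|_{C^1}.$$

*Suppose further that $X$ depends on $\varphi$, with $\partial_\varphi X,\dots,\partial^m_\varphi X$ bounded in every $C^j$. Then the $m$-th $\varphi$-derivative of the first integral is $O(\lambda^{-q}\|\varrho\|_{C^{q+m}})$.*

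**Proof.** Each partial integration replaces $Q$ by its periodic primitive of mean zero, and $\varrho$ by $-(\varrho/X')'$. This gains a factor $\lambda^{-1}$. A $\varphi$-derivative of the integral replaces $\varrho$ by $\partial_\varphi\varrho-(\varrho\,\partial_\varphi X/X')'$, which costs one derivative and no power of $\lambda$. ∎

Longer ranges will be cut into fast intervals by a smooth partition of unity.

**Lemma 2.** *Let $(r,\varphi)$ be admissible. Then (2.7) has a solution $Z$. Suppose that $\tilde Z$ solves (2.7) with an extra term $e$ on the right, where $e$ has bounded derivatives, $e=O(\theta^{-2})$ and $|e|,|e'|\le10^{-2}$. Then*

$$\tilde Z'\ge\tfrac1{20}\,r\cosh\theta\quad\text{wherever }\tilde Z\text{ is within }10^{-2}\text{ of an occupied value},\tag{A.6}$$

$$\|\tilde Z-Z\|_\infty\le C\big(\|e\|_1^{1/2}+\|e\|_\infty\big).\tag{A.7}$$

**Proof.** The map $f\mapsto F(r\sinh\theta+\varphi+R*f)$ preserves the ball $\|f\|_\infty\le(n+1)\pi$. It is weak-$*$ continuous, because the argument of $F$ is real-analytic and nonconstant, and so meets the jumps of $F$ on a discrete set. The Schauder–Tychonoff theorem gives a solution.

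At a point as in (A.6) we have $r\cosh\theta\ge(n+1)/2$. This is trivial in case (b). In case (a) the equation gives

$$r|\sinh\theta|\ge(n+1)\big(\pi-\tfrac\pi2-\tfrac\pi3\big)-0.02\ge\tfrac{n+1}2 .$$

By (2.2), $|R'*F(\tilde Z)|\le2\pi R(0)(n+1)<0.45(n+1)$, and (A.6) follows.

For (A.7), write $F(z)=z-2\pi\mathcal N(z)$, with $\mathcal N$ nondecreasing. Put $u=\tilde Z-Z$ and $\nu=\mathcal N(\tilde Z)-\mathcal N(Z)$. Both are bounded by a constant, and $u\nu\ge0$.

At large $|\theta|$ both $Z$ and $\tilde Z$ are fast with $\lambda\asymp\cosh\theta$, so Lemma 1 gives $u=O(\theta^{-2})$. A unit interval there contains $O(\cosh\theta)$ jumps, each displaced by $O(\theta^{-2}/\cosh\theta)$. Hence $\nu\in L^1$.

Subtracting the two equations and applying $1+P_2$ gives

$$u=-2\pi P_2*\nu+e+P_2*e .$$

Pair this with $\nu$ and use $P_2=P_1*P_1$:

$$0\le\int u\nu\le-2\pi\|P_1*\nu\|_2^2+2\|\nu\|_\infty\|e\|_1 .$$

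Since $\|P_2*\nu\|_\infty\le\|P_1\|_2\|P_1*\nu\|_2$, this proves (A.7). ∎

Setting $e=0$ gives uniqueness. Lemma 1 with $q=2$ shows that (2.8) converges, with remainder $O(e^{-\Theta})$. This is part (i) of the theorem.

### A.3 Estimates for regular solutions

Let $r_0$ be the lower end of the given range of $r$, and let $\ell=\ln L$ be large. We now allow all $r\ge r_0$, that is $0\le\kappa\le\kappa_L$ with $\kappa_L\le\ell$. Increasing $r$ preserves admissibility. Constants are independent of $L$, $\kappa$ and $\varphi$. We fix a large constant $r_1$, and then a large constant $C_1$.

Consider a regular solution. By (A.5), $a$ is bounded and $|b|\le\max(\pi,|B-d|-\pi M)$. As $|W|\le\pi L/2$, eq. (A.3) gives $\|b\|_\infty\le C+\frac12\|b\|_\infty$. So $b$ is uniformly bounded, and $h_A,h_B$ are uniformly bounded with all their derivatives.

*The $t$-line.* Put $T=\ln(2LI_0(\kappa))$, so that $T-\kappa=\ell+O(\ln\ell)$, and put $v=I_1(\kappa)/I_0(\kappa)$. Expanding $1/\cosh$ for $t\ge\kappa$, we find

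$$w_0,\ \ \tfrac{\pi L}2-W\ =\ e^{T-t}\big(1+O(e^{2(\kappa-t)})\big),\qquad w_1=vw_0+O(Le^{3(\kappa-t)}).\tag{A.8}$$

For $|t|\le\kappa$ we have $w_0\ge cL/(1+\kappa)$. All derivatives of $w_0$ and $w_1$ are $O(w_0)$. The range $|t|\le T-C_1$ is therefore fast for $B$, with

$$\lambda\asymp w_0\ge c\,e^{(T-|t|)/3}.$$

On this range $b=\operatorname{saw}Y$, where $Y=B-d-\pi M$.

*The $k$-circle.* The *inner arc* is the set $|k|<\pi/2$, $|\theta|<\kappa-1$, with coordinate $\theta=\kappa\sin k$. Put $\tilde v=K_1(\kappa)/K_0(\kappa)$. Since $e^xK_j(x)$ decreases, (2.4) gives there

$$L\frac{dp}{d\theta}\ge r\cosh\theta,\qquad Lp-r\sinh\theta,\ \ L\epsilon-\tilde vr\cosh\theta\ =\ O(re^{3|\theta|-2\kappa}).\tag{A.9}$$

The last bound also holds for all derivatives.

The *outer arc* is the complement of the set $|k|<\pi/2$, $|\theta|\le\kappa-2$. On it $p'\ge c(1+\kappa)^{-1/2}$. Indeed, if $\kappa\cos k\le1$, then (2.3) gives $p'\ge1-2\pi R(0)$. Otherwise (2.4) gives $p'\ge\frac4\pi K_0(\kappa)\cosh\theta$. Also $|p^{(j)}|\le C_j(1+\kappa)^j$. In the variable $\ell^3k$, the outer arc thus consists of $O(\ell^3)$ fast intervals with $\lambda\ge L\ell^{-4}$.

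If $r\ge r_1$, the whole circle is fast for $A$. If $r\le r_1$, everything except the part $|\theta|\le C_1$ of the inner arc is fast, and $a=\operatorname{saw}A$ on the fast part. On the inner arc $\lambda\asymp r\cosh\theta$.

*Decoupling.* Let $r\le r_1$, so that $\kappa=\ell+O(\ln\ell)$. Put $\zeta=\zeta_{\kappa/2}$ and regard $\zeta a$ as a function of $\theta$ on the inner arc. For $|\theta|\le\kappa/2+1$ write

$$A=r\sinh\theta+\varphi+n\chi+R*(\zeta a)+e_0 .$$

Then $e_0=O(L^{-2/5})$ in every $C^j$, because it is the sum of three small terms:

* $Lp-r\sinh\theta=O(e^{-\kappa/2})$, by (A.9).
* $R*(\tilde a-\zeta a)$ is smaller than any power of $L$, by Lemma 1.
* $s*b=O(Te^{|\theta|-T})$, by Lemma 1 with $q=3$ and the decay of $s$.

Replace $e_0$ by $\zeta_{\kappa/2+1}e_0$ on the right side. This defines a function $\tilde Z$ on the whole line, equal to $A$ for $|\theta|\le\kappa/2$. It solves (2.7) with the extra term

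$$e=\zeta_{\kappa/2+1}e_0-R*\big((1-\zeta)\operatorname{saw}\tilde Z\big),\qquad\|e\|_1+\|e\|_{C^1}=O(L^{-1/3}).\tag{A.10}$$

By Lemma 1, $e=O(\theta^{-2})$, so Lemma 2 applies.

**Lemma 3.** *For a regular solution and large $L$, $A'>0$ wherever $A$ takes an occupied value. Moreover $B'\ge1$ wherever $z_1\le B\le z_M$, while $B>z_M$ for $t>T$ and $B<z_1$ for $t<-T$.*

**Proof.** For $A$ the claim is clear on fast intervals, and elsewhere it is (A.6).

For $B$ it suffices, by symmetry, to treat $t\ge T-C_1$. There (A.3) and (A.8) give, in $C^1$,

$$Y=\pi n_+-e^{T-t}+R*b+o(1),$$

and the negative half-line contributes $o(1)$ to the convolution.

On $t>0$ we have $-\pi\le b\le\max(\pi,Y)$. Hence $\beta=\sup_{t>0}b$ obeys $\beta\le\max(\pi,\pi n_++\beta/2)+o(1)$, so that $\beta\le\pi+2\pi n_++o(1)$.

The condition $B\le z_M$ means $Y\le-\pi$. It forces $e^{T-t}\ge\pi n_++\frac\pi2-o(1)>1$. By (2.2), at such a point

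$$B'\ge\pi n_++\tfrac\pi2-2\pi R(0)(1+n_+)-o(1)>1 .\qquad∎$$

We next linearize (A.3). If $h=(h_A,h_B)$ varies by $g=(g_A,g_B)$ and (A.1) is maintained, then $a$ and $b$ vary by $g_AF'(A)$ and

$$g_BG'(B)=g_B-2\pi\sum_\alpha\frac{g_B(t_\alpha)}{B'(t_\alpha)}\,\delta_{t_\alpha}.$$

Let $\mathcal Tg$ denote the resulting variation of $(R*\tilde a+s*b,\ -s*\tilde a+R*b)$.

**Lemma 4.** *For regular solutions and large $L$, $\ \|\mathcal Tg\|_{C^j}\le C_j\|g\|_{C^1}$ and $\|g\|_{C^1}\le C\|g-\mathcal Tg\|_{C^1}$.*

**Proof.** By Lemma 1, a fast interval contributes $O(\|g\|_{C^1}/\lambda)$ times the local size of the kernel. Outside the fast intervals there are boundedly many roots, with slopes bounded below by Lemma 3 and (A.6). When $r\ge r_1$ the holes lie in fast intervals and add $n$ point terms. The entire contribution of $a$ is then $O(1/r+\ell^C/L)\|g\|_{C^1}$. These facts give the first bound.

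Suppose the second bound fails. Then there is a sequence with $L\to\infty$, $\|g\|_{C^1}=1$ and $\|g-\mathcal Tg\|_{C^1}\to0$. By the first bound, along a subsequence $g_B(T+\cdot)$ converges locally in $C^1$ to a bounded function $\gamma$. We may assume that the shifted roots and their slopes converge too, to points $x_i$ and numbers $\lambda_i>0$. The $k$-circle and the opposite edge recede to infinite distance, so

$$\gamma=R*(\gamma-2\pi\mu),\qquad\mu=\sum_i\frac{\gamma(x_i)}{\lambda_i}\,\delta_{x_i}.$$

The sum of $1/\lambda_i$ over a unit interval is uniformly bounded.

Far to the right there are no roots, and to the left the contributions decay exponentially by Lemma 1. Hence $|\gamma|\le CR+R*|\gamma|$. Iteration gives $|\gamma|\le C(R+R*R+\cdots)=CP_2$, so $\mu$ is a finite measure. Applying $1+P_2$ yields $\gamma=-2\pi P_2*\mu$, and therefore

$$0\le\sum_i\frac{\gamma(x_i)^2}{\lambda_i}=-2\pi\|P_1*\mu\|_2^2 .$$

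Thus $\mu=0$ and $\gamma=0$.

The same argument applies near $t=-T$. If $r$ stays bounded, it also applies to $g_A$ near $\theta=0$, where the contribution of $b$ tends to zero. If $r\to\infty$, the contribution of $a$ tends to zero directly.

All that remains of the variations of $a$ and $b$ is therefore the function $g_B$ on $|t|>T$. This gives $\|g_B\|_\infty\le\frac12\|g_B\|_\infty+o(1)$. Then $\mathcal Tg\to0$ in $C^1$, a contradiction. ∎

### A.4 Infinite coupling

At $\kappa=0$ the function $A$ is linear, and the equations for the $t_\alpha$ are those of the Heisenberg ring with $N$ sites. When $n_+=n_-$ we use the theorem of Yang and Yang [17]: these equations have a real solution $t_1<\dots<t_M$, symmetric about 0, whose energy is the lowest one in the sector with $M$ down spins.

**Lemma 5.** *For large $L$ there is a regular solution at $\kappa=0$. If $n_+=n_-=S$, the Yang–Yang solution is regular.*

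**Proof.** The map $b\mapsto G(N\operatorname{gd}+\frac d2+R*b)$ preserves the ball $\|b\|_\infty\le2\pi(1+n_++n_-)$. It has a fixed point, as in Lemma 2. The estimates on $B$ in A.3 used only (A.3) and $b=G(B)$, so $B$ crosses each $z_\alpha$ exactly once. Applying $1+P_2$ shows that the crossing points solve (A.1).

For the Yang–Yang solution, $b$ is odd and $B=N\operatorname{gd}+h$ with $h=R*b$. Put

$$\beta_-=\max\big(\pi,\ \sup_{t>0}(-b)\big),\qquad\beta_+=\max\big(\beta_-,\ \sup_{t>0}b\big).$$

For $t,t'>0$ the kernel $R(t-t')-R(t+t')$ is nonnegative, with mass at most $\frac12$. This and the sign of $R'$ give, for $t\ge0$,

$$-\tfrac12\beta_-\le h\le\tfrac12\beta_+,\qquad h'\ge-R(0)(\beta_++\beta_-).$$

Let $\tau=N(\frac\pi2-\operatorname{gd}t)$. Then $Y=\pi S-\tau+h$ and $-\tau'=N\sin(\tau/N)\ge2\tau/\pi$. Since $\pi R(0)/2<\frac19$, we have $B'>0$ wherever $\tau>\tau_0\equiv(\beta_++\beta_-)/9$.

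If $t>0$ and the next root to its right is $t_\alpha$, then $b(t)=\pi+B(t)-B(t_\alpha)\le\pi+\frac12(\beta_++\beta_-)$. Beyond the last root, $b=Y\le\pi S+\frac12\beta_+$. Hence $\beta_+\le\max(2\pi+\beta_-,2\pi S)$, and

$$\tau_0\le\tfrac29(\beta_-+\pi+\pi S).$$

Where $\tau>\tau_0$, monotonicity and symmetry give $b\ge-\pi$. Where $\tau\le\tau_0$ we have $b\ge Y\ge\pi S-\tau_0-\frac12\beta_-$. If $\beta_->\pi$, these would imply $\beta_-\le2\tau_0-2\pi S\le\frac49(\beta_-+\pi)$, which is impossible.

So $\beta_-=\pi$, and $Y\ge-\frac{17}{18}\pi>-\pi$ wherever $\tau\le\tau_0$. Thus $B$ increases until it has passed $z_M$, and stays above $z_M$ afterwards. ∎

### A.5 Proof of the theorem

*Continuation.* Consider all regular solutions with $0\le\kappa\le\kappa_L$ and $\varphi$ in the given interval. They form a compact set, since regularity is a closed condition, $A-Lk$ is bounded, and $|t_\alpha|\le T$.

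A null vector of the Jacobian of (A.1) would give $g=\mathcal Tg$. Then $g=0$ by Lemma 4, and the null vector vanishes by Lemma 3. Each regular solution thus continues analytically in $(\kappa,\varphi)$. It remains regular, because by Lemma 3 each value in (A.1) is attained just once, and transversally.

The regular solutions therefore form a finite covering of the parameter rectangle. We take the sheet through the solution of Lemma 5, choosing the Yang–Yang solution when $n_+=n_-$.

*$E$ is an eigenvalue.* The Lieb–Wu wave function [16] satisfies $H\Psi=E\Psi$ and is continuous in our variables at $\kappa=0$. There it is the Slater determinant of the momenta times the Heisenberg Bethe vector with roots $t_\alpha$ [18]. The determinant is nonzero, since the momenta are distinct mod $2\pi$.

The squared norm of the Heisenberg vector is a nonzero multiple of [19]

$$\det\big[B'(t_\alpha)\delta_{\alpha\beta}+2\pi P_2(t_\alpha-t_\beta)\big],$$

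and this matrix is positive definite by Lemma 3. So $\Psi\ne0$ for small $\kappa$. The analytic function $\det(E-H)$ then vanishes on all of $(0,\kappa_L]$.

*Part (iv).* In the first case, order the creation operators with all up spins first. By (2.6) the off-diagonal elements of $H$ are then nonpositive. By the Perron–Frobenius theorem, the ground state is simple and positive for every $U$. As $\kappa\to0$, its limit points are nonnegative unit vectors without double occupancy.

At $\kappa=0$ the momenta are consecutive and symmetric about 0. The Slater determinant is then proportional to $\prod_{i<j}\sin\frac{\pi(x_j-x_i)}L$. The Heisenberg factor is the ground state of that chain, and its Marshall sign cancels the sign from reordering the operators. Hence $\Psi$ is nonzero and of constant phase on all configurations without double occupancy.

For small $\kappa$, $\Psi$ thus overlaps the ground state, so $E$ is the lowest eigenvalue. Both energies are analytic in $\kappa$, and they agree throughout.

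In the second case the hopping amplitudes are real, and the half-filled ground state is unique for every $U>0$ by Lieb's theorem [20]. By second-order perturbation theory it tends to the Heisenberg ground state as $U\to\infty$. So does $\Psi$, and we conclude as before.

*The massive energy.* From now on $r\le r_1$. Eqs. (A.7) and (A.10) give $\|\tilde Z-Z\|_\infty=O(L^{-1/6})$. By (A.6), each jump of $F(Z)$ is displaced by $O(L^{-1/6}/\cosh\theta)$. Therefore

$$\int_{-\Theta}^{\Theta}|F(\tilde Z)-F(Z)|\,d\theta=O(\Theta L^{-1/6}).$$

Insert $\zeta_\Theta$ with $\Theta=\ell/12$ into the $k$-integral of (A.4). The omitted part is $O(e^{-\Theta})$, by Lemma 1 with $q=2$. Using (A.9) in the remaining part, we obtain

$$nL\epsilon(0)-\frac L{2\pi}\int\epsilon'a\,dk=\tilde v\,\mathcal E(r,\varphi)+O(\ell L^{-1/12}).\tag{A.11}$$

*The massless energy.* We use a real-variable version of the sum rule of [7,8]. Let $t_*=\kappa+\ell/2$, $\psi_\pm(t)=\psi(\pm t-t_*)$ and $\psi_0=1-\psi_+-\psi_-$. On the support of $\psi_0$ the frequency exceeds $L^{1/7}$. Oscillatory integrals over it are thus smaller than any power of $L$, and we call them negligible. In particular, $\int\psi_0w_1b$ is negligible.

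By (A.8) and the derivative of (A.3),

$$\int\psi_+w_1b=v\int\psi_+\,(B'-R'*b)\,b+O(L^{-1/2}).$$

Since $b$ jumps only from $\pi$ to $-\pi$, we have $B'b=(b^2/2-\pi^2/6)'$. The function $\operatorname{saw}^2/2-\pi^2/6$ has mean zero. One partial integration therefore gives $\int\psi_+B'b=2\pi^2n_+^2-\pi^2/6$, up to a negligible term.

In $R'*b$, split $b=\psi_+b+\psi_0b+\psi_-b$. The second piece contributes negligibly. The third contributes $O(1/t_*)$, by the decay of $R$. For $b_+=\psi_+b$, the antisymmetry of $R'$ leaves only a boundary term:

$$\int b_+\,R'*b_+=\lim_{X\to\infty}\int_{t<X}\int_{t'>X}b_+(t)R'(t-t')b_+(t')\,dt'\,dt=\tfrac14(2\pi n_+)^2 .$$

The left edge is treated in the same way, and so

$$\frac1{2\pi}\int w_1b\,dt=v\Big[\frac\pi2(n_+^2+n_-^2)-\frac\pi6\Big]+O(1/\ell).\tag{A.12}$$

Both $v$ and $\tilde v$ are $1+O(U)$, and $1/\ell=O(U)$. Inserting (A.11) and (A.12) into (A.4) proves (2.9).

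*Part (iii).* Differentiate (A.3) $m$ times in $\varphi$ along the solution. Then $g=\partial^m_\varphi h$ satisfies $g-\mathcal Tg=e_m$. Here $e_1=(1,0)$, and for $m>1$ the term $e_m$ is the $m$-th derivative of the right side computed with $\partial_\varphi^mh$ set to zero.

Suppose the lower $\varphi$-derivatives of $h$ are uniformly bounded in every $C^j$. Then so is $e_m$. On fast intervals this follows from Lemma 1, and elsewhere there are boundedly many roots with slopes bounded below. Lemma 4 now bounds $g$ in $C^1$, and then in every $C^j$. By induction, all $\varphi$-derivatives of $h$ are uniformly bounded.

Apply the same splitting to $\partial_\varphi^m$ of (A.4), with $q=2$ in Lemma 1. On a fast interval the weights $L\,d\epsilon$ and $w_1dt$ are $O(\lambda)$, up to powers of $\ell$ on the outer arc. Each such interval then contributes $O(1/\lambda)$, and these contributions have a bounded sum. Elsewhere the weights are bounded and integrable, uniformly in $L$.

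All $\varphi$-derivatives of $LE$ are thus uniformly bounded. Together with the uniform convergence (2.9), this implies that $\mathcal E$ is smooth in $\varphi$ and that every derivative converges. ∎
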